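\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Mod}{Mod}

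\title{Module categories over oligomorphic tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ostrik classified module categories over the representation category of a finite group by subgroups and 2-cocycles. We prove the analogous theorem for separable module categories over the semi-simple tensor categories attached to oligomorphic groups, whenever the number of types grows subexponentially. This includes the automorphism groups of all NIP structures homogeneous in a finite relational language. The subgroups are taken in the oligomorphic fundamental group, which we compute for stable structures and for the arboreal categories. In the arboreal case we obtain an explicit list of all exact module categories, and show that the Brauer group vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{HS1} attach a pre-Tannakian category to an oligomorphic group with a suitable measure. Etingof and Snowden \cite{ES1} point out the problem of classifying algebras of various kinds (commutative, Azumaya, and so on) in such categories. The published answers concern Deligne's category and the Delannoy category. In this paper, we classify separable algebras up to Morita equivalence, that is, separable module categories, for a large class of groups at once. Our main tool is a notion of support, adapted from the one used in \cite{ES2} to compute Drinfeld centers.

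\subsection{Statement of results}

Let $(G,\Omega)$ be a closed oligomorphic permutation group with $\Omega$ countable. Let $\mu$ be a regular measure for which $\cT=\uRep(G,\mu)$ is a semi-simple pre-Tannakian category (see \S\ref{s:back}). Write $G(S)$ for the pointwise stabilizer of $S$. We call $G$ \defn{tame} if the maximal number of orbits of $G(S)$ on $\Omega$, over subsets $S$ of size at most $n$, is $2^{o(n)}$. If $\Omega$ is NIP and homogeneous in a finite relational language then this number is polynomially bounded, by the Sauer--Shelah lemma. For example, the infinite symmetric group, $\Aut(\mathbf{Q},<)$, and the tree groups of \cite{HNS,CR} are tame.

Let $\Pi$ be the oligomorphic fundamental group of $\cT$ \cite{HS2}; this is the group whose actions correspond to the \'etale algebras of $\cT$. For a topological group $U$, let $H^2(U,k^*)$ be the group of topological central extensions of $U$ by the discrete group $k^*$.

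\begin{theorem} \label{main1}
Suppose $G$ is tame. Then indecomposable separable module categories over $\cT$ correspond bijectively to conjugacy classes of pairs $(U,\psi)$, where $U$ is an open subgroup of $\Pi$ and $\psi \in H^2(U,k^*)$.
\end{theorem}

For finite groups, this is Ostrik's theorem \cite{Ostrik}. To apply Theorem~\ref{main1} one must know $\Pi$. It can differ from $G$ even when $G$ is tame (\S\ref{ss:exotic}). The next two theorems determine it in two settings.

\begin{theorem} \label{main2}
Suppose $G$ is tame and $\Omega$ is stable. Then $\Pi=G$, and every exact algebra in $\cT$ is separable.
\end{theorem}

This applies to every stable structure that is homogeneous in a finite relational language. The case of a pure set is Deligne's category, where simple algebras were classified by Sciarappa \cite{Sciarappa} and Harman--Kalinov \cite{HK} by reduction to finite symmetric groups.

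The arboreal categories of \cite{HNS} come from trees of valence at most $\ell$, where $3 \le \ell \le \infty$. They are not interpolations of representation categories of finite groups. A \defn{frame} is a finite tree, possibly empty, whose vertices are of two kinds: leaves, which have valence at most one, and nodes, which may carry dangling half-edges. If $\ell<\infty$ then each node is required to have valence $\ell$, counting half-edges.

\begin{theorem} \label{main3}
Let $\cT$ be a semi-simple arboreal category.
\begin{enumerate}[(a)]
\item We have $\Pi=G$, and every exact algebra in $\cT$ is separable.
\item Indecomposable exact module categories over $\cT$ correspond bijectively to isomorphism classes of triples $(\tau,\Gamma,\psi)$, where $\tau$ is a frame, $\Gamma$ is a subgroup of the finite group $\Aut(\tau)$, and $\psi \in H^2(\Gamma,k^*)$.
\item Every Azumaya algebra in $\cT$ has the form $\uEnd(M)$.
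\end{enumerate}
\end{theorem}

The closest earlier result is the main theorem of \cite{ES1}, which classifies simple commutative algebras in the Delannoy category and implies $\Pi=G$ there. Its proof uses the branching rules for simple objects. We do not have such rules for the arboreal categories (describing their simple objects is posed as a problem in \cite{HNS}), and our arguments need no information about simple objects.

\subsection{Overview of method}

An object of $\cT$ is a vector space with extra structure, so an algebra $A$ in $\cT$ is in particular a ring. A \defn{point} of $A$ is a non-zero idempotent $e$ with $eAe=ke$. Exact algebras with a point are classified by pairs $(U,\psi)$ (\S\ref{s:points}). The problem is therefore to find points. As in \cite{ES1}, we do this by restricting to smaller and smaller open subgroups.

The idea we take from \cite{ES2} is the following. There, an object of the Drinfeld center is assigned a closed conjugacy set in $G$, its support, by recording which of certain idempotents vanish. Finite length forces the support to be small, and small sets can be classified combinatorially. We use smallness twice. First, it shows that an exact algebra has a non-zero commutative corner $eAe$, since otherwise its invariants would grow exponentially (\S\ref{s:tame}). This gives Theorem~\ref{main1}. Second, we assign to a commutative exact algebra a closed subgroup of $G$, again called its support (\S\ref{s:support}). Here smallness bounds a VC-dimension, and a theorem of Eshel and Kaplan \cite{EK} then shows that the support is controlled by finitely many types. For stable structures it follows that the support is open, which yields a point. For trees two kinds of types remain, irrational cuts and irrational ends. We exclude each by an integral computation (\S\ref{s:trees}).

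\subsection{Tensor category terminology}

Throughout, $k$ is an algebraically closed field of any characteristic. Algebras are associative and unital, and are objects of $\cT$ rather than of its ind-completion. By a \defn{module category} we mean one of the form $\Mod_A$, the category of right $A$-modules in $\cT$; see \cite[Ch.~7]{EGNO}. Since $\cT$ is semi-simple, $A$ is \defn{exact} if and only if $\Mod_A$ is semi-simple. It is \defn{separable} if its multiplication splits as a map of bimodules, or equivalently if $A \otimes A^{\op}$ is exact. Separable algebras are exact. An \defn{\'etale} algebra is a commutative separable algebra, and an \defn{Azumaya} algebra is a separable algebra with center $\bone$.

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$\cT_U$] the category $\uRep(U,\mu)$, for an open subgroup $U$
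\item[$\cC(X)$] the Schwartz space on a $G$-set $X$
\item[$M^U$] the $U$-invariant vectors of an object $M$
\item[$\Pi$] the oligomorphic fundamental group (\S\ref{ss:fund})
\end{description}

\section{Background on oligomorphic tensor categories} \label{s:back}

In this section, we collect what we need from \cite{HS1,HS2}, and record a few elementary properties of exact algebras. A fuller summary of the first subsection is in \cite[\S 3]{ES2}.

\subsection{Groups and measures} \label{ss:groups}

Let $G$ be a first countable \defn{pro-oligomorphic group}. Thus $G$ is Hausdorff, has a neighborhood basis of open subgroups, and $U \backslash G/V$ is finite for all open subgroups $U$ and $V$. A \defn{$G$-set} is always assumed to have open stabilizers and finitely many orbits. A subset or function is \defn{smooth} if it is invariant under an open subgroup. A \defn{measure} $\mu$ assigns an element of $k$ to each $U$-set, for each open subgroup $U$. It is additive, multiplicative in fibrations, and invariant under isomorphism and conjugation, and it defines an integral for which Fubini's theorem holds. The \defn{Schwartz space} $\cC(X)$ consists of the smooth functions $X \to k$.

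We assume that $\mu$ is \defn{regular}, meaning that it is non-zero on transitive $U$-sets, and that nilpotent endomorphisms of Schwartz spaces have trace zero. Then $\cT=\uRep(G,\mu)$ is a semi-simple pre-Tannakian category \cite[Theorem~13.2]{HS1}, as is each $\cT_U$. Its objects are vector spaces with a smooth action of $G$, in which one can integrate smooth functions. We use the following facts from \cite[\S\S 10--13]{HS1}.
\begin{enumerate}[(B1)]
\item Morphisms $\cC(X) \to M$ correspond to equivariant functions $f \colon X \to M$, via $\alpha \mapsto \int_X \alpha(x) f(x)\,dx$. In particular, $\Hom_{\cT_U}(\bone,M)=M^U$. Every object is a summand of a Schwartz space.
\item For $M$ in $\cT_U$, the object $\Ind_U^G(M)$ is the space of smooth sections of the associated bundle on $G/U$. Induction identifies $\cT_U$ with the category of $\cC(G/U)$-modules in $\cT$.
\item An algebra $A$ in $\cT$ is a $k$-algebra whose product is equivariant and commutes with integration in each variable. We have $\cC(X) \otimes \cC(Y)=\cC(X \times Y)$. Hence, if subobjects $M$ and $M'$ of $A$ are generated by $G$-stable sets of vectors, then $MM'$ is generated by the products of these vectors.
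\end{enumerate}
A character $U \to k^*$ with open kernel $U_0$ has finite image, and defines a summand of $\cC(U/U_0)$. By (B1), every object of $\cT_U$ that is one dimensional as a vector space arises in this way.

\subsection{Exact algebras}

Exactness behaves well under restriction and under passage to corners.

\begin{lemma} \label{lem:exact}
Let $A$ be an exact algebra in $\cT$, let $U$ be an open subgroup, and let $e \in A^U$ be an idempotent.
\begin{enumerate}[(a)]
\item $A$ is exact in $\cT_U$, and $A^U$ is a finite dimensional semi-simple algebra.
\item $eAe$ is exact in $\cT_U$, and is separable if $A$ is.
\item $A$ is a finite product of simple exact algebras. In particular, $A$ is simple if $A^G=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An $A$-module $M$ in $\cT_U$ is naturally a summand of the restriction of $\Ind_U^G(M)$, namely the summand of sections supported at the base point. A surjection of such modules splits after induction, and therefore splits. The algebra $A^U$ is the endomorphism algebra of the free module in this semi-simple category.

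(b) Every surjection of $eAe$-modules is obtained by applying $M \mapsto Me$ to a surjection of $A$-modules, namely its base change along $-\otimes_{eAe} eA$. It therefore splits. For separability, apply this to the idempotent $e \otimes e$ of $A \otimes A^{\op}$.

(c) An ideal is a summand of the right module $A$, and so has the form $fA$ for an idempotent $f \in A^G$. Since it is also a left ideal, $(1-f)Af=0$. As $A$ is the union of the semi-simple algebras $A^U$, we also have $fA(1-f)=0$, so $f$ is central. The result follows by induction on length.
\end{proof}

Thus the indecomposable exact module categories are the $\Mod_A$ with $A$ simple and exact.

\subsection{The oligomorphic fundamental group} \label{ss:fund}

By the main theorem of \cite{HS2}, there is a pro-oligomorphic group $\Pi$ with a regular measure $\nu$, and an equivalence $\cT \cong \uRep(\Pi,\nu)$, such that $Z \mapsto \cC(Z)$ is an anti-equivalence from $\Pi$-sets to \'etale algebras. We write $\Pi=G$ to mean that every \'etale algebra is already the Schwartz space of a $G$-set.

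We can take $\Pi$ to be first countable, by \cite[\S 3.2]{HS2}, because there are only countably many \'etale algebras up to isomorphism. Indeed, $\cT$ has countably many objects. Separable algebras have no deformations, so they give open orbits in the variety of products on a given object, and there are finitely many such orbits.

\section{Algebras with a point} \label{s:points}

In this section, we classify the exact algebras that have a point. The group $G$ is arbitrary, as in \S\ref{ss:groups}. The arguments follow the familiar ones for finite groups.

\subsection{The pair attached to a point}

Let $A$ be exact. Since $A$ is a directed union of semi-simple algebras, $\dim eAe' \le 1$ for any two points $e$ and $e'$, and the condition $eAe' \ne 0$ defines an equivalence relation $e \sim e'$ on points. Within a class, the products $eAe' \otimes e'Ae'' \to eAe''$ are isomorphisms. For a point $e$, put
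\begin{displaymath}
U_e=\{g \in G \mid ge \sim e\}, \qquad
\tilde{U}_e=\{(g,a) \mid g \in U_e,\ 0 \ne a \in eA(ge)\}.
\end{displaymath}
The product $(g,a)(h,b)=(gh, a \cdot gb)$ makes $\tilde{U}_e$ a central extension of $U_e$ by $k^*$. We topologize it by declaring $g \mapsto (g,e)$ to be an open embedding of the stabilizer of $e$. Let $\psi_e \in H^2(U_e,k^*)$ be its class.

\subsection{Twisted matrix algebras} \label{ss:mat}

Conversely, let $\tilde{U}$ be a topological central extension of an open subgroup $U$ by $k^*$. It has a continuous splitting $s$ over some open subgroup $V$, and any two such splittings agree on a smaller open subgroup. Put $X=G/V$. For $x,y \in X$, let $L_{x,y}$ consist of $0$ and the triples $(g,u,h)$ with $x=gV$, $y=hV$, and $u \in \tilde{U}$ lying over $g^{-1}h$, modulo the relation
\begin{displaymath}
(g,u,h)=(gv, s(v)^{-1}u\,s(v'), hv'), \qquad v,v' \in V.
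\end{displaymath}
This is a line if $x$ and $y$ have the same image in $G/U$, and is zero otherwise. The group $G$ acts smoothly on the family $L$ by left multiplication on $g$ and $h$, and there are equivariant products $(g,u,h)(h,u',i)=(g,uu',i)$. Let $\Mat(L)$ be the space of smooth sections of $L$ over $X \times X$, with product
\begin{displaymath}
(ff')(x,w)=\int_X f(x,y) f'(y,w)\,dy.
\end{displaymath}
It is a finite sum of objects induced from characters, and is an algebra in $\cT$.

\subsection{The classification}

These two constructions are mutually inverse, in the following sense.

\begin{theorem} \label{thm:points}
The rule $A \mapsto (U_e,\psi_e)$ is a bijection from Morita classes of simple exact algebras with a point to conjugacy classes of pairs $(U,\psi)$, with $U \subset G$ open and $\psi \in H^2(U,k^*)$. Every such algebra is separable.
\end{theorem}

\begin{proof}
We proceed in four steps.

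\textit{(a) Independence of the point.} Suppose $e \sim e'$, and choose $c \in eAe'$ and $c' \in e'Ae$ with $cc'=e$. Then $U_e=U_{e'}$, and $(g,a) \mapsto (g, c' \cdot a \cdot gc)$ is an isomorphism $\tilde{U}_e \to \tilde{U}_{e'}$. Replacing $e$ by $ge$ conjugates the pair. Finally, any two points satisfy $e' \sim ge$ for some $g$. Otherwise the ideals they generate would have zero product, by (B3), whereas both equal $A$.

\textit{(b) Morita invariance.} Two Morita equivalent algebras are corners, for $G$-invariant idempotents, of a third algebra in the same Morita class: take the internal endomorphism algebra of the sum of the two generators. A point of such a corner is a point of the larger algebra, with the same pair. Now apply (a).

\textit{(c) Injectivity.} Let $V$ be an open subgroup fixing $e$, and form $L$ from $\tilde{U}_e$ and the splitting $v \mapsto (v,e)$. For $x=gV$ put $e_x=ge$. The map $(g,(g^{-1}h,a),h) \mapsto ga$ identifies $L_{x,y}$ with $e_xAe_y$, compatibly with products and the action of $G$. Now $\uEnd(\cC(X)) \otimes A$ is the algebra of smooth $X \times X$ matrices with entries in $A$. Its corner for the diagonal matrix $(e_x)$ is $\Mat(L)$. A non-zero invariant corner of a simple algebra is Morita equivalent to it, and so $A$ is Morita equivalent to $\Mat(L)$. As $V$ may be taken arbitrarily small, the Morita class depends only on $(U_e,\psi_e)$.

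\textit{(d) Surjectivity and separability.} Given $(U,\psi)$, form $\Mat(L)$. We identify an element of $L_{x,y}$ with the section supported at $(x,y)$. The unit of $L_{x,x}$, for $x$ the base point, is a point with pair $(U,\psi)$. A non-zero ideal contains some non-zero $L_{x,y}$, hence all of them, and so $\Mat(L)$ is simple. When $L_{x,y} \ne 0$, choose $0 \ne l_{x,y} \in L_{x,y}$, and let $l_{x,y}^{-1} \in L_{y,x}$ be its inverse. The element
\begin{displaymath}
\mu(U/V)^{-1} \int_{L_{x,y} \ne 0} l_{x,y} \otimes l_{x,y}^{-1}\,d(x,y)
\end{displaymath}
of $\Mat(L) \otimes \Mat(L)$ does not depend on these choices and is $G$-invariant. It multiplies to $1$ and commutes with each $L_{w,x}$. Thus $\Mat(L)$ is separable. Separability is a Morita invariant, so the last statement follows from (c).
\end{proof}

\section{Module categories: the tame case} \label{s:tame}

In this section, we prove Theorem~\ref{main1}. From now on, $(G,\Omega)$ is a closed oligomorphic permutation group with $\Omega$ countable.

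\subsection{Growth of invariants}

A \defn{presentation} of an object $M$ is an equivariant function $y \mapsto m_y$ from a $G$-set $Y$ to $M$, such that $\cC(Y) \to M$ is surjective and $Y$ is a finite disjoint union of orbits on some $\Omega^r$. Every object has a presentation. Each $m_y$ is fixed by $G(S)$ for some set $S$ of size at most $r$.

\begin{lemma} \label{lem:growth}
If $G$ is tame and $M \in \cT$, then $\dim M^{G(S)} \le 2^{o(n)}$ uniformly over sets $S$ of size at most $n$.
\end{lemma}

\begin{proof}
The object $M$ is a summand of $\cC(Y)$, so the dimension is at most the number of orbits of $G(S)$ on $Y$. Let $\kappa(n)$ be the maximal number of orbits on $\Omega$, as in the definition of tameness. Fixing coordinates one at a time, we see that $G(S)$ has at most $\kappa(n+r)^r$ orbits on $\Omega^r$.
\end{proof}

\subsection{Commutative corners}

The following proposition is the key step. Its proof rests on the fact that non-commutativity can always be detected by fixing boundedly many further elements of $\Omega$.

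\begin{proposition} \label{prop:corner}
Suppose $G$ is tame, and let $A$ be a non-zero exact algebra in $\cT$. Then there is a non-zero idempotent $e \in A$ such that $eAe$ is commutative.
\end{proposition}

\begin{proof}
Suppose not. Fix a presentation $y \mapsto a_y$ of $A$, and let $r$ be as above. We construct sets $S_n$ of size at most $2rn$ such that $A^{G(S_n)}$ contains a system of non-zero $2^n \times 2^n$ matrix units. For $n=0$, take $S_0=\emptyset$ and the unit of $A$.

Suppose we have $S_n$ and matrix units $e_{ij}$, and put $e=e_{11}$. The elements $ea_ye$ generate $eAe$ as an object of $\cT_{G(S_n)}$. If they all commuted then $eAe$ would be commutative, by (B1) and (B3). Thus $ea_ye$ and $ea_{y'}e$ do not commute, for some $y$ and $y'$. Let $S_{n+1}$ be obtained from $S_n$ by adding the coordinates of $y$ and $y'$. Then $eA^{G(S_{n+1})}e$ is semi-simple and not commutative, so it contains $2 \times 2$ matrix units $f_{ab}$. The elements $e_{i1}f_{ab}e_{1j}$ are the required matrix units of size $2^{n+1}$.

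We conclude that $\dim A^{G(S_n)} \ge 4^n$, which contradicts Lemma~\ref{lem:growth}.
\end{proof}

\subsection{The main theorem}

We can now classify separable module categories.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $A$ be a simple separable algebra. Take $e$ as in Proposition~\ref{prop:corner}, and let $V$ be an open subgroup fixing it. By Lemma~\ref{lem:exact}, $B=eAe$ is an \'etale algebra in $\cT_V$. Hence $\Ind_V^G(B)$ is an \'etale algebra in $\cT$ over $\cC(G/V)$.

Now regard $\cT$ as $\uRep(\Pi,\nu)$. We have $\cC(G/V) \cong \cC(\Pi/V')$ for an open subgroup $V'$ of $\Pi$, and $\Ind_V^G(B) \cong \cC(Z)$ for a $\Pi$-set $Z$ over $\Pi/V'$. By (B2), restriction to $V$ is identified with restriction to $V'$. Thus, in this realization, $A$ has a corner that is the Schwartz space of a fiber of $Z$. A point mass in this corner is a point of $A$. The result now follows from Theorem~\ref{thm:points}, applied to $\Pi$.
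\end{proof}

\section{The support of a commutative algebra} \label{s:support}

In this section, we define the support of a commutative exact algebra and show that it is small. We deduce Theorem~\ref{main2}, and prove a non-vanishing result for later use.

\subsection{Set-up}

Let $B$ be a non-zero commutative exact algebra in $\cT$, and fix a presentation $y \mapsto b_y$, defined on $Y$. Each $B^V$ is a finite product of copies of $k$. Thus $B$ is the ring of locally constant functions on the profinite space $K$ of $k$-algebra homomorphisms $z \colon B \to k$. We warn the reader that these homomorphisms need not be smooth, and need not commute with integration.

For $z \in K$ and an open subgroup $V$, let $e_V$ be the primitive idempotent of $B^V$ with $z(e_V)=1$.

\begin{proposition} \label{prop:generic}
There exists $z \in K$ with the following property: for every open subgroup $V$ and every non-zero $b \in e_VB$, there is some $h \in V$ with $z(hb) \ne 0$.
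\end{proposition}

\begin{proof}
Let $e$ be a primitive idempotent of $B^V$, and let $f \in eB$ be a non-zero idempotent. Consider the open set of $z \in K$ such that either $z(e)=0$, or $z(hf)=1$ for some $h \in V$. We claim that it is dense. By Lemma~\ref{lem:exact}, $eB$ is a simple algebra in $\cT_V$. So if $f' \in eB$ is another non-zero idempotent, the ideals generated by $f$ and $f'$ have non-zero product. By (B3), this gives $f' \cdot hf \ne 0$ for some $h \in V$, proving the claim.

There are countably many triples $(V,e,f)$, so by Baire's theorem some $z$ lies in all of these sets. Given $0 \ne b \in e_VB$, choose a non-zero idempotent $f \in e_VB$ such that $bf$ is a non-zero multiple of $f$. Then $z(hf)=1$ implies $z(hb) \ne 0$.
\end{proof}

We fix such a $z$ from now on, and define $\phi \colon Y \to k$ by $\phi(y)=z(b_y)$. This function takes finitely many values, since each $b_y$ takes finitely many values on $K$ and $Y$ has finitely many orbits.

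\begin{definition}
The \defn{support} of $B$ (with respect to $z$) is the stabilizer $H \subset G$ of $z$.
\end{definition}

For example, if $B=\cC(G/U)$ then $H$ is conjugate to $U$. The next lemma allows us to study $H$ through the single function $\phi$.

\begin{lemma} \label{lem:test}
Let $V$ be an open subgroup and let $W$ be a normal subgroup of $V$. The following are equivalent:
\begin{enumerate}[(a)]
\item $W$ fixes $\phi$.
\item $W$ acts trivially on $e_VB$.
\item $W \subset H$.
\end{enumerate}
In particular, if $\phi$ is smooth then $B$ has a point.
\end{lemma}

\begin{proof}
Put $e=e_V$. Assume (a), and let $g \in W$. For $y \in Y$ and $h \in V$ we have
\begin{displaymath}
z(h(eb_{gy}-eb_y))=\phi(hgh^{-1} \cdot hy)-\phi(hy)=0,
\end{displaymath}
and so $eb_{gy}=eb_y$ by Proposition~\ref{prop:generic}. Every element of $eB$ has the form $\int \alpha(y)\,eb_y\,dy$, and $g$ carries this to $\int \alpha(y)\,eb_{gy}\,dy$. This proves (b). If (b) holds then $z(gb)=z(g(eb))=z(eb)=z(b)$ for $g \in W$ and $b \in B$, which is (c). Clearly (c) implies (a).

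If $V$ fixes $\phi$, then taking $W=V$ gives $eB=(eB)^V=ke$.
\end{proof}

\begin{proposition} \label{prop:criterion}
Suppose $G$ is tame, and $\phi$ is smooth for every $B$ as above. Then every non-zero exact algebra in $\cT$ has a point. Consequently, exact algebras are separable and $\Pi=G$.
\end{proposition}

\begin{proof}
Let $A$ be exact and non-zero, and let $eAe$ be a non-zero commutative corner, with $e \in A^V$ (Proposition~\ref{prop:corner}). Then $\Ind_V^G(eAe)$ is a commutative exact algebra in $\cT$, so it has a point by Lemma~\ref{lem:test}. This point is a section supported on a single coset, which we may take to be the base point. Its value there is a point of $A$. Separability follows from Theorem~\ref{thm:points}.

Now suppose $A$ is also simple and commutative, and let $p$ be a point with stabilizer $U$. Distinct translates of $p$ are orthogonal. Hence the map $\cC(G/U) \to A$ given by $gU \mapsto gp$ is injective and multiplicative. Its image is a non-zero ideal, so it is an isomorphism. Thus $\Pi=G$.
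\end{proof}

\subsection{Smallness}

We require the following result of Eshel and Kaplan \cite{EK}, whose proof builds on the compression theorem of Moran and Yehudayoff \cite{MY}.

\begin{theorem} \label{thm:EK}
Let $\cF$ be a family of subsets of a set $Y$ that has finite VC-dimension. There is a first-order formula $\chi(y;y_1,\ldots,y_m)$ in the two-sorted structure $(Y,\cF,\in)$ with the following property. For each $F \in \cF$ and each finite $Y_0 \subset Y$ with at least two elements, there is some $d \in Y_0^m$ such that $F \cap Y_0=\{y \in Y_0 \mid \chi(y;d)\}$.
\end{theorem}

The next proposition is our analog of the smallness of supports in \cite{ES2}.

\begin{proposition} \label{prop:small}
Suppose $G$ is tame. Then there is an integer $m$, a $G$-invariant function $\Psi \colon Y \times \Omega^m \to k$, and a sequence $d_1,d_2,\ldots$ in $\Omega^m$, such that for each $y \in Y$ we have $\phi(y)=\Psi(y,d_n)$ for all $n \gg 0$.
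\end{proposition}

\begin{proof}
We may assume that $Y$ has at least two elements. Let $Y_0 \subset Y$ have size $n$. The elements $b_y$ with $y \in Y_0$ lie in $B^{G(S)}$, for some $S$ of size at most $rn$. The restriction of $g\phi$ to $Y_0$ is determined by the restriction of $z \circ g^{-1}$ to this algebra. Thus, by Lemma~\ref{lem:growth}, there are only $2^{o(n)}$ such restrictions as $g$ varies over $G$. It follows that the $G$-orbit $\cF$ of any level set of $\phi$ has finite VC-dimension.

The group $G$ acts by automorphisms on $(Y,\cF,\in)$, so the formula given by Theorem~\ref{thm:EK} defines a $G$-invariant relation. Apply this to each of the finitely many level sets of $\phi$, and let $Y_0$ run through an increasing sequence of finite sets exhausting $Y$. We obtain the statement with a power of $Y$ in place of $\Omega^m$. After passing to a subsequence, the parameters all lie in a single orbit, and this orbit embeds in some $\Omega^m$.
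\end{proof}

\subsection{The stable case}

We regard $\Omega$ as a first-order structure whose relations are all the $G$-invariant ones.

\begin{proof}[Proof of Theorem~\ref{main2}]
The sequence $(d_n)$ of Proposition~\ref{prop:small} defines a tuple in an ultrapower of $\Omega$. Hence, on each orbit of $Y$, the level sets of $\phi$ are externally definable. In a stable structure, externally definable sets are definable with parameters \cite[\S 3.1]{Simon}. Thus $\phi$ is smooth, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{A non-vanishing lemma}

For unstable structures, smallness does not force $\phi$ to be smooth. For instance, the indicator function of an irrational cut in $\mathbf{Q}$ satisfies the conclusion of Proposition~\ref{prop:small}. The following lemma gives an additional constraint.

\begin{lemma} \label{lem:nonzero}
Let $V$ be an open subgroup, let $X$ be a transitive $V$-set, and let $f \colon X \to e_VB$ be a $V$-equivariant function whose values are idempotents. Suppose that the set $X_z=\{x \in X \mid z(f(x))=1\}$ is a single orbit of $H \cap V$. Then $\int_X f(x)\,dx$ is a non-zero multiple of $e_V$.
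\end{lemma}

\begin{proof}
Let $V_x$ be the stabilizer of $x$. We first show that $f(x)$ is primitive in $B^{V_x}$. If not, then $f=f_1+f_2$ for equivariant functions $f_i$ whose values are non-zero idempotents, with $f_1f_2=0$. By Proposition~\ref{prop:generic}, there is some $x_i \in X$ with $z(f_i(x_i))=1$. Both $x_i$ lie in $X_z$, so $x_2=gx_1$ for some $g \in H \cap V$. Then $z(f_1(x_2))=z(gf_1(x_1))=1$, which contradicts $f_1f_2=0$.

Let $M$ be the space of smooth functions $u \colon X \to B$ with $u(x) \in f(x)B$ for all $x$. This is a $B$-module in $\cT_V$, and $M^V=kf$ by the previous paragraph. Integration is a map of modules $M \to e_VB$. It is non-zero, as one sees using a function supported at one element of $X$. Since $e_VB$ is simple and $B$ is exact, this map is a split surjection. Thus $e_V$ is the integral of an element of $M^V$.
\end{proof}

\section{Arboreal categories} \label{s:trees}

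In this section, we prove Theorem~\ref{main3}.

\subsection{Set-up} \label{ss:tree}

Fix $3 \le \ell \le \infty$. Let $\Omega$ be the Fra\"iss\'e limit of the class of leaf sets of finite trees of valence at most $\ell$, with their usual quaternary relation \cite{CameronTrees,HNS}, and let $G=\Aut(\Omega)$. Let $\mu$ be any measure as in \S\ref{ss:groups}. By \cite[Theorem~1.2]{HNS} (see also \cite[\S 6.3]{ES2}), such a measure exists if $\ell<\infty$ and $\ell! \ne 0$ in $k$. For $\ell=\infty$ and $k$ of characteristic~0, there is one for each $t \in k \setminus \mathbf{N}$. The resulting categories are the semi-simple arboreal categories.

Taking the union of the finite trees, we obtain a dense tree $\Lambda=\Omega \sqcup N$, consisting of \defn{leaves} and \defn{nodes}. Any three elements have a median. The open segment $(u,v)$ between distinct elements consists of nodes, and is densely ordered without endpoints. A node $v$ divides $\Lambda \setminus \{v\}$ into $\ell$ branches, and the set of leaves in a branch is called a \defn{cone} at $v$. Let $\Omega(u,v)$ be the set of leaves whose projection to $[u,v]$ lies in $(u,v)$. Once a base $u \in \Lambda$ is chosen, we write $w \le w'$ if $w \in (u,w']$, and we let $\Omega^w$ be the set of leaves $a \ge w$.

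Let $E$ be the set of all leaves, nodes, and cones. A \defn{frame} is a finite subset $\tau$ of $E$ satisfying the following conditions, where $P=\tau \cap \Lambda$. The set $P$ is closed under medians, and contains the base node of each cone in $\tau$. A cone at a node of $P$ belongs to $\tau$ whenever its branch meets $P$, and always if $\ell<\infty$. Drawing $P$ as a finite tree, with a half-edge for each cone in $\tau$ whose branch misses $P$, we recover the notion from the introduction. Every finite subset of $E$ generates a frame.

The \defn{regions} of a non-empty frame $\tau$ are the following subsets of $\Omega$:
\begin{itemize}
\item the \defn{edge regions} $\Omega(u,v)$, for adjacent $u,v \in P$;
\item the cones in $\tau$ whose branch misses $P$ (if $P$ is a single leaf $a$, we count $\Omega \setminus \{a\}$ as a cone at $a$);
\item for $\ell=\infty$, the \defn{stars}: the union of the cones at a node of $P$ that are not in $\tau$.
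\end{itemize}
For $\sigma \subset \Omega$, let $G_\sigma$ be the pointwise stabilizer of $\Omega \setminus \sigma$. (If $\tau$ is a single node then its star is all of $\Omega$, and in this one case we let $G_\sigma$ denote $G(\tau)$.) We have the following standard properties.
\begin{enumerate}[(T1)]
\item Every isomorphism of frames is induced by an element of $G$.
\item The regions of $\tau$ are the orbits of $G(\tau)$ on $\Omega \setminus P$, and $G(\tau)=\prod_\rho G_\rho$, the product being over the regions.
\item Every element of $E \setminus \tau$ has an infinite orbit under $G(\tau)$.
\end{enumerate}
For (T1), add enough leaves to determine the nodes and cones, and use the homogeneity of $\Omega$. The product decomposition holds because applying an element of $G(\tau)$ on one region, and the identity elsewhere, preserves the quaternary relation. The remaining assertions follow from (T1). The frame generated by $n$ leaves has $O(n)$ regions, so $G$ is tame.

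A \defn{core} of a region $\rho$ is a subset $\sigma \subset \rho$ of the following form. If $\rho=\Omega(u,v)$ then $\sigma=\Omega(u',v')$ with $[u',v'] \subset [u,v]$. If $\rho$ is a cone then $\sigma$ is a cone. If $\rho$ is a star at $v$ then $\sigma$ is a finite union of cones at $v$, or a star at $v$.

\begin{lemma} \label{lem:core}
Let $\rho$ be a region and let $W$ be a closed subgroup of $G$. Suppose every finite subset of $\rho$ lies in a core $\sigma$ with $G_\sigma \subset W$. Then $G_\rho \subset W$.
\end{lemma}

\begin{proof}
Let $g \in G_\rho$, let $F \subset \rho$ be finite, and choose such a core $\sigma$ containing $F \cup gF$. It suffices to find an element of $G_\sigma$ that agrees with $g$ on $F$. Suppose $\sigma$ is an edge region, cone, or star. Then the map that is $g$ on $F$, and the identity on the smallest frame having $\sigma$ as a region, extends to an isomorphism of frames. By (T1) it is induced by an element of $G$, and we take the component of this element in $G_\sigma$. If $\sigma$ is a finite union of cones, we use $g$ on those cones that meet $F$, and complete this to a permutation of the cones of $\sigma$ by arbitrary isomorphisms.
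\end{proof}

\begin{lemma} \label{lem:segment}
Every open segment $(u,v)$ has measure $-1$.
\end{lemma}

\begin{proof}
All segments between two nodes are conjugate. Their common measure $\alpha$ satisfies $\alpha=2\alpha+1$, and so $\alpha=-1$. Let $\beta$ be the measure of a segment from a leaf to a node. Computing the measure of the set of pairs $w<w'$ in this segment in two ways gives $\beta^2=-\beta$. Hence $\beta=-1$, by regularity. A segment between two leaves then has measure $2\beta+1=-1$.
\end{proof}

\subsection{Types}

A \defn{type} is an ultrafilter on the countable Boolean algebra of smooth subsets of $\Omega$. A non-principal type contains exactly one region of each non-empty frame.

\begin{lemma} \label{lem:types}
Let $\xi$ be a non-principal type. Every frame is contained in a frame whose region $\rho \in \xi$ satisfies one of the following conditions.
\begin{enumerate}[(a)]
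\item $\rho=\Omega(u,v)$, and $\Omega(u,w) \in \xi$ for all $w \in (u,v)$.
\item $\rho$ is a star at $v$, and $\xi$ contains no cone at $v$.
\item (Cut.) $\rho=\Omega(u,v)$ for nodes $u$ and $v$, and $(u,v)$ is the disjoint union of a non-empty initial segment $I$ with no maximum and a non-empty final segment $J$ with no minimum. Moreover, $\Omega(w,w') \in \xi$ for all $w \in I$ and $w' \in J$.
\item (End.) $\rho$ is a cone at a node $u$. With base $u$, the set $R$ of nodes $w$ with $\Omega^w \in \xi$ is a non-empty chain, is downward closed, has no maximum, and is not contained in any segment.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is a node $v$ at which $\xi$ contains no cone, then (b) holds for any frame containing $v$. So assume that $\xi$ contains a cone at every node. Choose a base node $u_0$, and let $R$ be the set of nodes $w \ne u_0$ with $\Omega^w \in \xi$. This set is downward closed. It is a chain, because $\Omega^w$ and $\Omega^{w'}$ are disjoint for incomparable $w$ and $w'$. There are four possibilities.

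Suppose $R$ has a maximum $u$, or is empty, in which case we put $u=u_0$. Let $v$ lie in the branch at $u$ selected by $\xi$. For $w \in (u,v)$ the selected cone is $\Omega(u,w) \sqcup \Omega^w$, and $w \notin R$. Hence $\Omega(u,w) \in \xi$.

Suppose $R$ is non-empty with no maximum, but has a least upper bound $u \in \Lambda$. For $w \in R$, the cone at $w$ selected by $\xi$ is $\Omega(w,u) \sqcup \Omega^u$, and $\Omega^u \notin \xi$. Hence $\Omega(u,w) \in \xi$.

In both of these cases we obtain (a) by adding to the given frame the point $u$ and a node $v$ sufficiently close to $u$, in the indicated direction.

Suppose $R$ is non-empty and lies in a segment $(u_0,x)$, but has no least upper bound. Then, in the same way, $\Omega(w,w') \in \xi$ for $w \in R$ and $w' \in (u_0,x) \setminus R$. We obtain (c) by adding nodes $u$ and $v$ on either side of this cut, so close to it that no point of the given frame projects between them.

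Finally, suppose $R$ lies in no segment. Choose $u \in R$ with no point of the given frame above it, and add $u$ and the cone at $u$ selected by $\xi$. This gives (d).
\end{proof}

\subsection{The main result}

We now show that the support of a commutative exact algebra is open.

\begin{theorem} \label{thm:tree}
In the setting of \S\ref{s:support}, the function $\phi$ is smooth. Consequently, Theorem~\ref{main3}(a) holds.
\end{theorem}

\begin{proof}
The second statement follows from the first, by Proposition~\ref{prop:criterion}. The proof of the first has five steps.

\textit{(a) Reduction to a single type.} Take $\Psi$ and $(d_n)$ as in Proposition~\ref{prop:small}. After passing to a subsequence, the $i$th coordinate of $d_n$ converges to a type $\xi_i$. By this we mean that it eventually lies in each member of $\xi_i$. Call a smooth set $\sigma$ \defn{inert} if $G_\sigma$ fixes $\phi$. If $\sigma$ belongs to no $\xi_i$, then $G_\sigma$ fixes $d_n$ for $n \gg 0$, and so $\sigma$ is inert.

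It suffices to show that each $\xi_i$ contains an inert set. Indeed, choose a frame $\tau$ such that these sets are $G(\tau)$-stable. Each region of $\tau$ then either lies in one of these sets or belongs to no $\xi_i$, and so is inert. By (T2), $G(\tau)$ fixes $\phi$.

Suppose then that $\xi=\xi_i$ contains no inert set. Singletons are inert, so $\xi$ is not principal. Choose a frame $\tau$ whose region $\rho \in \xi$ is as in Lemma~\ref{lem:types}. We take $\tau$ large enough that $\rho \ne \Omega$, and that $\rho$ belongs to no $\xi_j$ different from $\xi$. Then
\begin{equation} \label{eq:inert}
\text{a smooth subset $\sigma$ of $\rho$ is inert if and only if $\sigma \notin \xi$.}
\end{equation}
We derive a contradiction in each case of Lemma~\ref{lem:types}.

\textit{(b) The first two cases.} In these cases, every finite subset of $\rho$ lies in a core that is not in $\xi$, namely some $\Omega(w,v)$ or a finite union of cones. The stabilizer of $\phi$ is closed, so $\rho$ is inert by Lemma~\ref{lem:core}. This is a contradiction.

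\textit{(c) Idempotents attached to subsets.} Put $V=G(\tau)$ and $e=e_V$. We claim that for each smooth $\sigma \subset \rho$ there is a unique idempotent $p_\sigma \in eB$ such that
\begin{equation} \label{eq:p}
z(hp_\sigma)=1 \iff h\sigma \in \xi, \qquad \text{for all $h \in V$.}
\end{equation}
Uniqueness follows from Proposition~\ref{prop:generic}. For existence, we may assume by additivity that $\sigma$ is a singleton, when $p_\sigma=0$, or a region of a frame $\tau' \supset \tau$. In the latter case, let $p_\sigma$ be the sum of those primitive idempotents $e'$ of $eB^{G(\tau')}$ for which $G_\sigma$ acts non-trivially on $e'B$. Given $h \in V$, exactly one primitive idempotent $e'$ of $eB^{G(\tau')}$ satisfies $z(he')=1$, and $he'=e_{G(h\tau')}$. It occurs in $p_\sigma$ if and only if $G_{h\sigma}$ acts non-trivially on $(he')B$. The group $G_{h\sigma}$ is normal in $G(h\tau')$. So, by Lemma~\ref{lem:test}, this happens if and only if $h\sigma$ is not inert. Now \eqref{eq:inert} gives \eqref{eq:p}.

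By uniqueness, $\sigma \mapsto p_\sigma$ is a $V$-equivariant homomorphism of Boolean algebras, with $p_\rho=e$. Lemma~\ref{lem:test} also shows that $G_\sigma \subset H \cap V$ for every edge region $\sigma \subset \rho$ not belonging to $\xi$.

\textit{(d) Cuts.} Suppose we are in case (c) of Lemma~\ref{lem:types}. The group $V$ is transitive on $X=(u,v)$. For $w \in X$, put $f(w)=p_{\Omega(u,w)}$ and $f'(w)=p_{\Omega(w,v)}$. For every $w$, the type $\xi$ contains exactly one of $\Omega(u,w)$ and $\Omega(w,v)$. Hence $f+f'=e$, by \eqref{eq:p} and Proposition~\ref{prop:generic}.

We have $z(f(w))=1$ exactly when $w \in J$. For $w \in J$, the group $G_{\Omega(w,v)}$ lies in $H \cap V$ and is transitive on $(w,v)$. Since $J$ has no minimum, $H \cap V$ is transitive on $J$. By Lemma~\ref{lem:nonzero}, $\int_X f=ce$ for some $c \in k^*$.

Now $f(w)f(w')=f(\min(w,w'))$, and the half-open segment $[w',v)$ has measure zero by Lemma~\ref{lem:segment}. Therefore
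\begin{displaymath}
c f(w')=\int_X f(w)f(w')\,dw=\int_{(u,w')} f(w)\,dw.
\end{displaymath}
Integrating over $w'$ and changing the order of integration, we find
\begin{displaymath}
c^2e=\int_X \mu((w,v)) f(w)\,dw=-ce,
\end{displaymath}
and so $c=-1$. By symmetry, $\int_X f'=-e$ as well. Thus $-2e=\int_X (f+f')=\mu(X)e=-e$, a contradiction.

\textit{(e) Ends.} Suppose we are in case (d) of Lemma~\ref{lem:types}. Let $X$ be the set of nodes in the branch $\rho$, on which $V$ is transitive, and put $f(w)=p_{\Omega^w}$. We have $z(f(w))=1$ exactly when $w \in R$. For $w \in R$, the group $G_{\Omega(u,w)}$ lies in $H \cap V$ and is transitive on $(u,w)$. Hence $H \cap V$ is transitive on $R$, and $\int_X f \ne 0$ by Lemma~\ref{lem:nonzero}.

For a leaf $a \in \rho$, put
\begin{displaymath}
q_a=\int_{(u,a)} f(w)\,dw \in eB.
\end{displaymath}
We claim that $q_a=0$. Choose $w_0 \in R$ not in $(u,a)$, and let $x$ be the median of $u$, $w_0$, and $a$. Let $C$ be the cone at $x$ in the direction of $w_0$. Then $C \in \xi$. We have $C \subset \Omega^w$ for $w \in (u,x]$, and $C \cap \Omega^w=\emptyset$ for $w \in (x,a)$. Thus $p_Cq_a=\mu((u,x])\,p_C=0$. Since $z(p_C)=1$, we find $z(q_a)=0$. This holds for every $a$, and $hq_a=q_{ha}$ for $h \in V$. The claim now follows from Proposition~\ref{prop:generic}.

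Finally, $w \in (u,a)$ is equivalent to $a \in \Omega^w$, and so
\begin{displaymath}
0=\int_\rho q_a\,da=\int_X \mu(\Omega^w) f(w)\,dw.
\end{displaymath}
The sets $\Omega^w$ are all conjugate, and $\Omega^w$ is an orbit of the stabilizer of $u$ and $w$. By regularity, $\mu(\Omega^w)$ is a non-zero constant. Hence $\int_X f=0$, a contradiction.
\end{proof}

\subsection{Open subgroups}

It remains to list the pairs $(U,\psi)$. The following description of open subgroups may be known to experts, but we do not have a reference. We use Neumann's lemma \cite[\S 2.7]{CameronBook}: if a group has no finite orbits on a set, then any finite subset can be moved off any other.

\begin{proposition} \label{prop:open}
Let $U$ be an open subgroup of $G$, and let $\tau$ be the set of elements of $E$ with finite $U$-orbit. Then $\tau$ is a frame and $G(\tau) \subset U$.
\end{proposition}

\begin{proof}
Choose a frame $\tau'$ with $G(\tau') \subset U$, and put $P'=\tau' \cap \Lambda$. By (T3) we have $\tau \subset \tau'$. Thus $\tau$ is finite, and it clearly satisfies the closure conditions defining a frame. Passing to a subgroup of finite index, we may assume $U \subset G(\tau)$.

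First suppose $\tau \ne \emptyset$, and let $\rho$ be a region of $\tau$. By (T2) and Lemma~\ref{lem:core}, it suffices to show that each finite $F \subset \rho$ lies in a core $\sigma$ with $G_\sigma \subset U$. We are free to enlarge $\tau'$. We note that the collection of sets $\sigma$ with $G_\sigma \subset U$ is stable under $U$.

Suppose $\rho=\Omega(u,v)$. Choose $w \in (u,v)$ such that $\Omega(u,w)$ lies in a region of $\tau'$. The union of the segments $(u,gw)$, over $g \in U$, is stable under $G(\tau')$. It therefore has the form $(u,x)$ with $x \in P'$. As $U$ fixes $x$, we have $x=v$. So $F$ lies in some $\Omega(u,gw)$, as required.

Suppose $\rho$ is a star at $v$. By Neumann's lemma, some $g \in U$ moves the cones at $v$ belonging to $\tau' \setminus \tau$ off the cones that meet $F$. Then $F$ lies in the star of $g\tau'$ at $v$.

Suppose $\rho$ is a cone at $v$, and use $v$ as the base. We may assume that $P'$ meets this branch. Let $w$ be the point of $P'$ in it adjacent to $v$, so that $G_{\Omega(v,w)} \subset U$. We claim that $Uw$ is not a chain. A point outside the convex hull of $P'$ has incomparable translates under $G(\tau')$, so a chain $Uw$ would lie in this hull. Being stable under $G(\tau')$, it would have a least upper bound in $P'$. This point would be fixed by $U$, which is impossible. Thus some $w' \in Uw$ is incomparable with $w$, and so branches off at a node $x \in (v,w)$. Moving $w'$ by $G_{\Omega(v,w)}$, we can take $x$ so close to $v$ that $F$ lies in the cone $\sigma$ at $x$ in the direction of $w$. Then $\sigma \subset \Omega(v,w')$, and so $G_\sigma \subset U$.

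Now suppose $\tau=\emptyset$; we must show $U=G$. Take $\tau'$ minimal, and suppose that it is non-empty. For $x \in P'$, apply the case already proved to the stabilizer $U_x$. By minimality, the frame of $U_x$ is all of $\tau'$. By Neumann's lemma, there is some $g \in U$ with $g\tau' \cap \tau'=\emptyset$. For $x \in gP'$, every element of $g\tau'$ has finite orbit under $U_x$. By (T3), $g\tau'$ lies in the frame generated by $\tau'$ and $x$. The only possible new points of that frame are $x$ and its projection to the hull of $P'$. Two distinct points cannot each be the projection of the other, so $P'$ is a single point.

We claim that $U \supset G(a)$ for some leaf $a$. This is clear if $P'$ is a leaf. If it is a node $v$, let $C$ be the cone at $v$ in the direction of $gv$, and let $C'$ be the cone at $gv$ in the direction of $v$. Choose $a \in C \setminus C'$. Then $U_a$ contains $G_{C'}$ and $G_C \cap G(a)$. The two branches cover $\Lambda$, so by (T3) the frame of $U_a$ is $\{a\}$, and the claim follows from the first case. Since $G$ is 2-transitive, $G(a)$ is a maximal subgroup. As $U$ does not fix $a$, we obtain $U=G$, contradicting the minimality of $\tau'$.
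\end{proof}

Thus open subgroups correspond bijectively to pairs $(\tau,\Gamma)$, with $\Gamma=U/G(\tau)$ a subgroup of $\Aut(\tau)$. Moreover, $G(\tau)$ has no proper open subgroup of finite index, and so it has no non-trivial character with open kernel.

\subsection{Central extensions}

The next proof evaluates cocycles at an invariant type. A similar device is used to eliminate imaginaries in \cite{Hrushovski}.

\begin{proposition} \label{prop:H2}
We have $H^2(G(\tau),k^*)=0$ for every frame $\tau$.
\end{proposition}

\begin{proof}
Let $\tilde{U}$ be a central extension of $U=G(\tau)$. First suppose $\tau \ne \emptyset$. Choose a frame $\tau' \supset \tau$ such that $\tilde{U}$ splits continuously over $V=G(\tau')$. Enlarging $\tau'$, we can choose for each region $\rho$ of $\tau$ a region $\rho'$ of $\tau'$ that is a core of $\rho$. Let $X=U/V$, whose elements we regard as translates of $\tau'$. Let $L_{x,y}$ be the lines of \S\ref{ss:mat}, formed with $U$ as the ambient group.

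An element of $E$ outside a frame is moved by exactly one of the factors $G_\rho$, and we say that it lies in that region. For a frame $\theta \supset \tau$, let $X_\theta$ be the set of $y=g\tau' \in X$ such that every element of $\theta \setminus \tau$ lies in one of the regions $g\rho'$. This set is non-empty, since $G_\rho$ can move $\rho'$ so as to contain any given finitely many elements of $\rho$. For $y \in X_\theta$, the union $\theta \cup y$ is a frame. It is obtained by inserting the part of $\theta$ lying in $\rho$ into the edge, half-edge, or star $\rho'$ of $\tau'$, and so its labeled isomorphism type does not depend on $y$. By (T1), $X_\theta$ is a single orbit of $G(\theta)$, with stabilizers $G(\theta \cup y)$.

Let $x \in X$, and let $\theta$ contain $x$. The stabilizers just described have no non-trivial characters. Hence the $G(\theta)$-invariant sections of $y \mapsto L_{x,y}$ over $X_\theta$ form a line. For $\theta \subset \theta'$ we have $X_{\theta'} \subset X_\theta$, and restriction identifies the two lines. Let $\cL_x$ be the resulting line. An element $g \in U$ maps $\cL_x$ to $\cL_{gx}$, and multiplication gives maps $L_{x,x'} \otimes \cL_{x'} \to \cL_x$. Now take $x$ to be the base point, and let an element $u \in \tilde{U}$ lying over $g$ act on $\cL_x$ by $\lambda \mapsto (1,u,g) \cdot g\lambda$. This defines a character of $\tilde{U}$ that is the identity on $k^*$ and is trivial on the lift of $V$. Its kernel is a continuous splitting.

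Now suppose $\tau=\emptyset$. The extension splits over $G(a)$, for a leaf $a$, so we can form the lines $L_{a,b}$ with $X=\Omega$. The group $G$ is 3-transitive, and $G(a,b)$ has no non-trivial characters. Thus there is an invariant family of non-zero elements $l_{a,b} \in L_{a,b}$ for $a \ne b$, and $l_{a,b}l_{b,c}=\gamma\,l_{a,c}$ for distinct $a$, $b$, $c$, where $\gamma$ is a constant. After rescaling, $\gamma=1$. Then $l_{a,b}l_{b,a}l_{a,c}=l_{a,c}$, and so $l_{a,b}l_{b,a}=1$. Putting $l_{a,a}=1$, we see that $g \mapsto l_{a,ga}$ defines a continuous splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Part (a) is Theorem~\ref{thm:tree}. Every non-zero exact algebra has a point, so by Theorem~\ref{thm:points} the indecomposable exact module categories correspond to conjugacy classes of pairs $(U,\psi)$. Let $U$ correspond to $(\tau,\Gamma)$. A central extension of $U$ splits continuously over $G(\tau)$, by Proposition~\ref{prop:H2}. The splitting is unique, since $G(\tau)$ has no characters, and so its image is normal. Taking the quotient by this image is inverse to the inflation map $H^2(\Gamma,k^*) \to H^2(U,k^*)$. Together with (T1), this proves (b).

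The center of $\Mat(L)$ contains $\cC(G/U)$, as the diagonal matrices that are constant on the fibers of $X \to G/U$. The center is a Morita invariant, so an Azumaya algebra is simple and has $U=G$. Since $H^2(G,k^*)=0$, it is Morita equivalent to $\bone$. This proves (c).
\end{proof}

\section{Further discussion}

We close with an example, and with some comments on the scope of the results.

\subsection{A tame group with $\Pi \ne G$} \label{ss:exotic}

Keep the notation of \S\ref{s:trees}, and let $G'$ be the automorphism group of the set $N$ of nodes with its betweenness relation. By (T1), $G$ is dense in $G'$. Thus $(G',N)$ is oligomorphic and tame, and the $G'$-sets form a full subcategory of the $G$-sets. The measure $\mu$ restricts to a regular measure $\mu'$ for $G'$, and $\uRep(G',\mu')$ is the full subcategory of $\cT$ on summands of Schwartz spaces of $G'$-sets.

\begin{proposition}
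We have $\uRep(G',\mu')=\cT$. The \'etale algebra $\cC(\Omega)$ is not the Schwartz space of a $G'$-set.
\end{proposition}

\begin{proof}
The set $Y$ of cones is a $G'$-set, as it is a quotient of the set of pairs of distinct nodes. Let $M \colon \cC(\Omega) \to \cC(Y)$ be the incidence matrix of leaves and cones. The $(a,a')$ entry of ${}^tMM$ is the measure of the set of cones containing $a$ and $a'$. There is one such cone at each node outside $(a,a')$, and none at the nodes of this segment. By Lemma~\ref{lem:segment}, the entry is $\mu(N)+1$ if $a \ne a'$, and it is $\mu(N)$ if $a=a'$. Thus the identity of $\cC(\Omega)$ is the difference of a constant matrix and ${}^tMM$. It follows that $\cC(\Omega)$ is a summand of $\bone \oplus \cC(Y)$, which gives the first statement.

An isomorphism of algebras $\cC(\Omega) \cong \cC(X)$ induces an isomorphism of $G$-sets $\Omega \cong X$ on points. If $X$ were a $G'$-set, then the stabilizer of finitely many nodes would fix a leaf. This contradicts (T3).
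\end{proof}

The category therefore recovers the leaves of the tree from its nodes. The computation above resembles the inversion of Radon transforms in Euler calculus \cite{Schapira}.

\subsection{Remaining cases}

We have computed $\Pi$ only for stable and arboreal groups. For a general tame group, Proposition~\ref{prop:small} shows that an \'etale algebra is governed by externally definable sets, but we do not know which such sets occur. We also do not know whether exact algebras are always separable in the tame case. Finally, the infinite classical groups and the homeomorphism group of the Cantor set are not tame, and our theorems do not apply to them.

\end{document}
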